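\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{titlesec}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\titleformat{\section}[hang]{\scshape\large\bfseries\filcenter}{\S\thesection}{4pt}{}
\titleformat{\subsection}[hang]{\scshape\bfseries}{\thesubsection.}{4pt}{}

\newcommand{\F}{\mathbb{F}}
\newcommand{\ex}{\mathop{\mathbb{E}}}
\newcommand{\id}{\mathbf{1}}

\begin{document}

\begin{center}
\Large\bfseries\scshape Exponential bounds for sets lacking skew corners\\ in every dimension
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A skew corner in $G^d$ consists of a point $(x_1,\dots,x_d)$ and, for each $i\in[d]$, a point whose first $i$ coordinates are $x_1,\dots,x_{i-1},x_i+a$. We prove that if $G=\F_q^n$, then a subset of $G^d$ without skew corners with $a\ne0$ has density at most $4^de^{-cn}$, where $c=c(q,d)>0$. This was known for $d=2$, where the configuration is governed by Fourier analysis. In dimension $d$ it is not controlled even by the uniformity norm $\mathsf U^{d-1}$.

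The proof is a form of the polynomial method that can be iterated. It also gives a polynomial lower bound on the number of skew corners, and a power saving for skew boxes with polynomial side lengths in $\F_q[t]^d$.
\end{abstract}

\section{Introduction}

Motivated by the group-theoretic approach to matrix multiplication, Pratt~\cite{Pratt} asked how dense a subset of $[N]^2$ can be if it avoids the triples $(x,y),(x,y+a),(x+a,y')$ with $a\neq0$. Beker~\cite{Beker} constructed such sets of density $\exp(-O(\sqrt{\log N}))$. Upper bounds of the form $\exp(-c\log^cN)$ were proved by Mili\'cevi\'c~\cite{Mil} and by Jaber, Lovett and Ostuni~\cite{JLO}, using the method of Kelley and Meka~\cite{KM}. Skew corners served as a test case for ordinary corners, for which Jaber, Liu, Lovett, Ostuni and Sawhney~\cite{JLLOS} later obtained bounds of the same shape. In $\F_q^n\times\F_q^n$ more is known: Pohoata and Zakharov~\cite{PZ} showed by the polynomial method that skew corner-free sets have exponentially small density.

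Planar corners are the first case of the multidimensional Szemer\'edi theorem, whose general case is equivalent to the existence of corners in every dimension. We study the skew form of that general case. For an abelian group $G$, a \emph{skew corner} in $G^d$ with \emph{base} $x=(x_1,\dots,x_d)$ and \emph{side} $a$ is a configuration
\[
(x_1,\dots,x_d),\quad (x_1,\dots,x_{d-1},x_d+a),\quad (x_1,\dots,x_{d-1}+a,*),\quad\dots,\quad (x_1+a,*,\dots,*),
\]
where every $*$ is an arbitrary element of $G$. It is \emph{non-trivial} if $a\ne0$. For $d=2$ this is Pratt's configuration. For $d\geq3$ we know of no previous bound beyond those that follow from the multidimensional Szemer\'edi theorem. Our main result gives an exponential saving in all dimensions.

\begin{theorem}\label{main}
For every prime power $q$ and every $d\geq1$ there is $c=c(q,d)>0$ such that every set $A\subseteq(\F_q^n)^d$ of density at least $4^de^{-cn}$ contains a non-trivial skew corner.
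\end{theorem}

An abelian group $G$ of exponent at most $r$ has a subgroup $\F_p^n$ with $p\leq r$ and $n\geq\log|G|/\log r$. By averaging over cosets, skew corner-free subsets of $G^d$ therefore have size $O(|G|^{d-c})$, where $c>0$ depends only on $r$ and $d$.

Exponential bounds are known for three-term progressions, by the work of Croot, Lev and Pach~\cite{CLP} and of Ellenberg and Gijswijt~\cite{EG}. Extending them to patterns of higher complexity, such as four-term progressions, is a well-known open problem; see~\cite{KL} for an obstruction. Some patterns of high complexity, such as parallelepipeds, are easy because the Cauchy--Schwarz inequality gives a power saving in every group. Skew corners are not of that kind, since the product of Beker's set with $[N]^{d-2}$ has density $N^{-o(1)}$ and avoids them. We shall also see that polynomial phases of degree $d-1$ affect their count. Theorem~\ref{main} thus gives exponential bounds for patterns that have both Behrend-type examples in the integers and arbitrarily high complexity.

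\medskip
\noindent\textbf{Remark.} Our method needs bounded torsion. We do not obtain quasipolynomial bounds in $[N]^d$ for $d\geq3$, nor any new bound for ordinary corners.
\medskip

Theorem~\ref{main} follows from a statement about larger configurations. A \emph{skew box} in $G^0$ is the unique point of that set. A skew box in $G^d$ with \emph{sides} $(s_1,\dots,s_d)$ is a set
\[
\big(\{x\}\times B\big)\cup\big(\{x+s_1\}\times B'\big),
\]
where $B$ and $B'$ are any two skew boxes in $G^{d-1}$ with sides $(s_2,\dots,s_d)$. By induction, a skew box with sides $(a,\dots,a)$ contains a skew corner with side $a$.

\begin{theorem}\label{poly}
For every prime power $q$, every $d\geq0$ and every $\varepsilon>0$ there is $c=c(q,d,\varepsilon)>0$ with the following property. If $A\subseteq(\F_q^n)^d$ has density at least $4^de^{-cn}$, then there is a polynomial $P\colon(\F_q^n)^d\to\F_q$ of degree at most $\varepsilon n$ such that $P(0)\neq0$, and $A$ contains a skew box with sides $s$ whenever $P(s)\ne0$.
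\end{theorem}

Polynomials can be substituted into $P$, so we also obtain a skew version of the Bergelson--Leibman theorem~\cite{BL} for boxes over function fields, with a power saving. For $d=1$ this is S\'ark\"ozy's theorem in function fields, where the power saving is due to Green~\cite{Green}; see also Li and Sauermann~\cite{LS}.

\begin{corollary}\label{ff}
Let $p_1,\dots,p_d\in\F_q[t][y]$ be non-zero polynomials with $p_i(0)=0$, and let $G_n$ be the set of elements of $\F_q[t]$ of degree less than $n$. There are $C,c>0$, independent of $n$, such that every $A\subseteq G_n^d$ of density at least $Ce^{-cn}$ contains a skew box with sides $(p_1(a),\dots,p_d(a))$, all non-zero, for some $a\in\F_q[t]$.
\end{corollary}

The number of skew corners depends polynomially on the density.

\begin{corollary}\label{count}
There is $C=C(q,d)$ such that, if $A\subseteq(\F_q^n)^d$ has density $\alpha>0$, then at least $(\alpha/2)^Cq^{n(d+1)}$ pairs $(x,a)$ are the base and side of a skew corner in $A$.
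\end{corollary}

Finally, the first coordinate may run over a three-term progression. Write $A_x=\{y\in G^{d-1}\colon(x,y)\in A\}$ for the \emph{slice} of $A\subseteq G^d$ at $x\in G$.

\begin{corollary}\label{ap}
For odd $q$ and $d\geq1$ there is $c=c(q,d)>0$ with the following property. If $A\subseteq(\F_q^n)^d$ has density at least $2\cdot4^de^{-cn}$, then there are $x$ and $a\neq0$ such that each of $A_x$, $A_{x+a}$ and $A_{x+2a}$ contains a skew box with sides $(a,\dots,a)$.
\end{corollary}

\subsection{Proof overview}

We first explain what changes when $d\geq3$. The count of planar skew corners is controlled by the $\mathsf U^2$ norm of the function placed at the point $(x+a,y')$, as observed in~\cite{Beker,Mil}. In dimension $d$ the relevant form is
\[
\Lambda(f_0,f_1,\dots,f_d)=\ex_{x,a}f_0(x)\prod_{i\in[d]}f_i(x_1,\dots,x_{i-1},x_i+a).
\]
Writing $\pi_i$ for the projection onto the first $i$ coordinates, the proportion of pairs counted in Corollary~\ref{count} is $\Lambda(\id_A,\id_{\pi_1A},\dots,\id_{\pi_dA})$.

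Let $q=p\geq d\geq2$ be prime. Multiply vectors in $\F_p^n$ coordinatewise, and let $\langle v\rangle$ be the sum of the coordinates of $v$. Consider
\[
A=\{x\colon\langle w(x_1,\dots,x_d)\rangle=0\text{ for every monomial $w$ of degree }d-1\}.
\]
This set contains $0$ and is defined by boundedly many equations of bounded degree, so it has density $\Omega_{p,d}(1)$ by Warning's second theorem. Suppose that $x\in A$ and $(x_1,\dots,x_{i-1},x_i+a)\in\pi_iA$ for all $i\geq2$. We claim that, for $1\leq k\leq d-1$,
\begin{equation}\label{vanish}
\langle a^kw\rangle=0\quad\text{for every monomial $w$ of degree $d-1-k$ in $x_1,\dots,x_{d-k}$.}
\end{equation}
Indeed, for $i=d-k+1$ we have $\langle(x_i+a)^kw\rangle=\langle x_i^kw\rangle=0$. In the binomial expansion of the first expression, the terms $\langle a^jx_i^{k-j}w\rangle$ with $0<j<k$ vanish by induction on $k$, which leaves~\eqref{vanish}.

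It follows that $\langle(x_1+a)^{d-1}\rangle=0$. Hence, for $f_1(v)=\exp(2\pi\mathrm i\langle v^{d-1}\rangle/p)$,
\[
\Lambda(\id_A,f_1,\id_{\pi_2A},\dots,\id_{\pi_dA})=\Lambda(\id_A,1,\id_{\pi_2A},\dots,\id_{\pi_dA}),
\]
and the right-hand side is $\Omega_{p,d}(1)$ by Corollary~\ref{count}. On the other hand, $\|f_1\|_{\mathsf U^{d-1}}$ is the $n$th power of a number less than $1$. So $\mathsf U^{d-1}$ does not control $\Lambda$, and already for $d=3$ there are quadratic obstructions. Our proof never has to identify these obstructions.

\medskip
The case $d=1$ of Theorem~\ref{poly} is a dual form of the Croot--Lev--Pach lemma and is not new. All but an exponentially small proportion of the reduced monomials have degree close to $(q-1)n/2$. A dimension count, as in~\cite{EG}, therefore shows that a dense set supports many functions of about that degree, and the convolution of two such functions has small degree. This way of arranging the argument is close to that of Petrov~\cite{Petrov}.

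For $d=2$ one has such a polynomial $P_x$ for each dense column. If there are no skew corners, the matrix $(P_x(x'-x))$ is diagonal with non-zero diagonal and has small rank, which gives the theorem of Pohoata and Zakharov. However, this rank argument only shows that a good side exists. To pass to the next dimension we need to produce a low-degree polynomial again, and the difficulty is that $P_x$ depends on $x$ in an arbitrary way.

The additional observation is that this dependence has small rank. The coefficients of $P_x$ are arbitrary functions of $x$, but there are few of them. We can therefore find many weights $f(x)$ whose products with \emph{all} of these functions have degree at most about $(q-1)n/2$. This leads to the following steps, which together prove Proposition~\ref{step}.
\begin{itemize}
\item[\textbf{Step 1.}] \textbf{Separating the variables.} We expand $P_x$ in monomials.
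\item[\textbf{Step 2.}] \textbf{Lowering the degrees.} We find a large space of weights that work for all the coefficients at once.
\item[\textbf{Step 3.}] \textbf{Choosing two weights.} We use the size of this space to avoid cancellation at the origin.
\item[\textbf{Step 4.}] \textbf{Completing the proof.} We convolve the two weighted families.
\end{itemize}

The constant that we obtain in Theorem~\ref{main} is doubly exponentially small in $d$. We end this section by showing that $c(2,d)$ has to be at least exponentially small. The construction is an adaptation of the missing pattern idea of Grolmusz~\cite{Grolmusz}, which was used for corners in~\cite{ACFN}.

\begin{proposition}
There is a subset of $(\F_2^n)^d$ of density at least $(1-2^{-d})^n(n+1)^{1-d}$ with no non-trivial skew corner.
\end{proposition}

\begin{proof}
Let $S_i(x)$ be the set of $j\in[n]$ at which $x_1,\dots,x_i$ all have entry $1$, so that $S_0(x)=[n]$. The points with $S_d(x)=\emptyset$ have density $(1-2^{-d})^n$. Let $A$ consist of those for which $(|S_1(x)|,\dots,|S_{d-1}(x)|)$ takes its most popular value.

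Take a skew corner in $A$ with base $x$ and side $a$. Suppose that $a$ vanishes on $S_i(x)$, which is vacuously true for $i=d$. Replacing $x_i$ by $x_i+a$ then enlarges $S_i(x)$ by exactly those $j\in S_{i-1}(x)$ with $a_j=1$. The size of $S_i$ cannot change, so $a$ vanishes on $S_{i-1}(x)$. By downward induction, $a=0$.
\end{proof}

\section{Preliminaries}

Throughout, $\F=\F_q$ and $n\geq1$. A monomial is \emph{reduced} if all its exponents are at most $q-1$. The reduced monomials form a basis of the space of functions $\F^n\to\F$, and the \emph{degree} of a function is the total degree of its expansion in this basis. Reducing a polynomial by the relations $x_j^q=x_j$ does not increase its degree.

\subsection{Counting monomials}

\begin{lemma}\label{monomials}
Let $t>0$ and $D\geq0$ be real, and let $m\geq0$ be an integer.
\begin{itemize}
\item[\textbf{(i)}] At most $q^n\exp\big(-2t^2/((q-1)^2n)\big)$ reduced monomials in $n$ variables have degree at least $(q-1)n/2+t$. The same bound holds for those of degree at most $(q-1)n/2-t$.
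\item[\textbf{(ii)}] At most $\exp(2\sqrt{mD})$ monomials in $m$ variables have degree at most $D$.
\end{itemize}
\end{lemma}

\begin{proof}
The degree of a random reduced monomial is a sum of $n$ independent variables, each uniform on $\{0,\dots,q-1\}$. Thus \textbf{(i)} is Hoeffding's inequality.

In \textbf{(ii)} we may assume that $m,D>0$. For any $\lambda>0$ the number of monomials is at most
\[
\sum_{e\in\mathbb Z_{\geq0}^m}\exp\big(\lambda(D-e_1-\dots-e_m)\big)=\exp(\lambda D)\Big(1+\frac1{\exp(\lambda)-1}\Big)^m\leq\exp(\lambda D+m/\lambda).
\]
Take $\lambda=\sqrt{m/D}$.
\end{proof}

\subsection{Sums and convolutions}

The next lemma is the computation behind the Chevalley--Warning theorem.

\begin{lemma}\label{conv}
Let $Q,u,v\colon\F^n\to\F$.
\begin{itemize}
\item[\textbf{(i)}] If $\deg Q<(q-1)n$ and $Q(0)\neq0$, then $Q(a)\neq0$ for some $a\neq0$.
\item[\textbf{(ii)}] If $u$ and $v$ have degree at most $(q-1)n/2+t$, where $t\geq 0$, then the function $s\mapsto\sum_{x\in\F^n}u(x)v(x+s)$ has degree at most $2t$.
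\end{itemize}
\end{lemma}

\begin{proof}
We have $\sum_{z\in\F}z^k=0$ for $0\leq k<q-1$. Hence every monomial of degree less than $(q-1)n$ sums to zero over $\F^n$. In \textbf{(i)} this gives $\sum_aQ(a)=0$, and the claim follows.

In \textbf{(ii)}, expand $u(x)v(x+s)$ as a polynomial in $(x,s)$ of total degree at most $(q-1)n+2t$. A monomial that survives the summation has degree at least $(q-1)n$ in $x$, and hence at most $2t$ in $s$.
\end{proof}

\subsection{Slice rank}

This subsection is needed only for Corollary~\ref{ap}. The \emph{slice rank} of $T\colon X^3\to\F$ is the least number of terms needed to write $T$ as a sum of products of a function of one variable with a function of the other two.

\begin{lemma}[Tao~\cite{Tao}]\label{diag}
Let $X$ be finite. If $T(x,y,z)\neq0$ precisely when $x=y=z$, then $T$ has slice rank $|X|$.
\end{lemma}

\begin{lemma}[\cite{EG,Tao}]\label{capset}
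The function $\id(x+z=2y)$ on $(\F^n)^3$ has slice rank at most $3q^ne^{-n/18}$.
\end{lemma}

\begin{proof}
The function equals $\prod_{j\in[n]}\big(1-(x_j-2y_j+z_j)^{q-1}\big)$. Each monomial of this product has degree at most $(q-1)n/3$ in one of $x,y,z$. Group the monomials according to such a factor, and apply Lemma~\ref{monomials}\textbf{(i)} with $t=(q-1)n/6$.
\end{proof}

\section{Skew corner-free sets}

The following proposition adds one dimension. It makes no assumption about the way in which $P_x$ depends on $x$.

\begin{proposition}\label{step}
Let $X\subseteq\F^n$ have density $\delta$. For each $x\in X$, let $P_x\colon\F^m\to\F$ have degree at most $D$ and satisfy $P_x(0)\neq0$. Suppose that $t>0$ satisfies
\begin{equation}\label{cond}
2\exp\Big(2\sqrt{mD}-\frac{2t^2}{(q-1)^2n}\Big)<\delta.
\end{equation}
Then there is $P\colon\F^n\times\F^m\to\F$ of degree at most $2D+2t$ with the following properties.
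\begin{itemize}
\item[\textbf{(i)}] $P(0,0)\neq0$.
\item[\textbf{(ii)}] If $P(s,b)\ne0$, then there is $x$ such that $x,x+s\in X$, $P_x(b)\neq0$ and $P_{x+s}(b)\neq0$.
\end{itemize}
\end{proposition}

We first deduce the results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{poly}]
We use induction on $d$, proving the statement for all $\varepsilon$ at once. For $d=0$ the set $A$ is non-empty, and we take $P=1$.

Let $d\geq1$. We may assume that $\varepsilon\leq1$. Put
\[
t=\frac{\varepsilon n}4,\qquad\eta=\frac{\varepsilon^2}{8q^2},\qquad\theta=\frac{\eta^2}{16d},\qquad c=\min\Big\{c(q,d-1,\theta),\ \frac\eta2\Big\},
\]
and note that $\theta\leq\varepsilon/4$. Suppose that $A$ has density $\alpha\geq4^de^{-cn}$. Let $X$ be the set of $x\in\F^n$ for which $A_x$ has density at least $\alpha/2$. The remaining slices contribute at most $\alpha/2$ to the density of $A$, so $X$ has density
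\[
\delta\geq\alpha/2\geq2e^{-cn}.
\]

Since $\alpha/2\geq4^{d-1}e^{-cn}$, the induction hypothesis applies to $A_x$ for each $x\in X$. It gives a polynomial $P_x$ in $m=(d-1)n$ variables, of degree at most $D=\theta n$, such that $P_x(0)\neq0$ and $A_x$ contains a skew box with sides $b$ whenever $P_x(b)\neq0$.

We have $2\sqrt{mD}\leq2n\sqrt{d\theta}=\eta n/2$ and $2t^2/((q-1)^2n)>\eta n$. The left-hand side of~\eqref{cond} is therefore less than $2e^{-\eta n/2}\leq\delta$. Proposition~\ref{step} gives a polynomial $P$ of degree at most $2\theta n+2t\leq\varepsilon n$ that does not vanish at the origin.

If $P(s,b)\neq0$, then for some $x$ the slices $A_x$ and $A_{x+s}$ both contain a skew box with sides $b$. These two boxes form a skew box in $A$ with sides $(s,b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Theorem~\ref{poly} with $\varepsilon=1/2$, and put $Q(a)=P(a,\dots,a)$. Then $Q(0)\neq0$ and $\deg Q\leq n/2<(q-1)n$. By Lemma~\ref{conv}\textbf{(i)}, we have $Q(a)\neq0$ for some $a\ne0$. Thus $A$ contains a skew box with sides $(a,\dots,a)$, and so a skew corner with side $a$.
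\end{proof}

\begin{proof}[Proof of Corollary~\ref{ff}]
By increasing $C$, we may assume that $n$ is large. Let $k$ and $h$ bound the degrees of the $p_i$ in $y$ and in $t$, respectively, and put $m=\lfloor(n-h)/k\rfloor$. For $a\in G_m$ we have $p_i(a)\in G_n$, and the coefficients of $p_i(a)$ are polynomials of degree at most $k$ in the coefficients of $a$.

The $p_i$ have at most $dk$ non-zero roots in total, and each of them can be excluded by one linear condition. Hence there is a subspace $V\leq G_m$ of dimension at least $m-dk\geq n/(2k)$ that contains none of them.

Identify $G_n$ with $\F^n$, and apply Theorem~\ref{poly} with $\varepsilon=1/(4k^2)$. The function $Q(a)=P(p_1(a),\dots,p_d(a))$ on $V$ has degree at most $n/(4k)<\dim V$, and $Q(0)=P(0)\neq0$. Lemma~\ref{conv}\textbf{(i)} gives $a\in V\setminus\{0\}$ with $Q(a)\neq0$, as required.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{count}]
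We use the averaging argument of Varnavides. Let $c$ be as in Theorem~\ref{main}, and let $m$ be the least integer with $4^de^{-cm}\leq\alpha/2$. Thus $m=O_{q,d}(\log(2/\alpha))$. Choose a linear map $L\colon\F^m\to\F^n$ and a point $z\in(\F^n)^d$ independently and uniformly. Write $Lu=(Lu_1,\dots,Lu_d)$, and set
\[
A'=\{u\in(\F^m)^d\colon z+Lu\in A\}.
\]

The expected density of $A'$ is $\alpha$, so with probability at least $\alpha/2$ its density is at least $\alpha/2$. In that event $A'$ contains a skew corner with some base $u$ and side $b\neq0$. Its image is a skew corner in $A$ with base $z+Lu$ and side $Lb$.

For each fixed $u$ and $b\ne0$, the pair $(z+Lu,Lb)$ is uniform on $(\F^n)^{d+1}$. By the union bound, the proportion of pairs $(x,a)$ that we are counting is at least $(\alpha/2)q^{-m(d+1)}\geq(\alpha/2)^C$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{ap}]
Choose $\theta>0$ with $12\sqrt\theta=1/36$, and let $c$ be the smaller of $1/36$ and the constant $c(q,d-1,\theta)$ of Theorem~\ref{poly}. Let $\alpha$ be the density of $A$. As before, the set $X$ of $x$ for which $A_x$ has density at least $\alpha/2$ satisfies $|X|\geq\alpha q^n/2\geq4e^{-n/36}q^n$.

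For $x\in X$, apply Theorem~\ref{poly} to $A_x$ and restrict the resulting polynomial to the diagonal. We get $Q_x\colon\F^n\to\F$ of degree at most $\theta n$, such that $Q_x(0)\ne0$ and $A_x$ contains a skew box with sides $(a,\dots,a)$ whenever $Q_x(a)\neq0$. On $X^3$, define
\[
T(x,y,z)=\id(x+z=2y)\,Q_x(y-x)\,Q_y(y-x)\,Q_z(y-x).
\]
If the conclusion fails, then $T$ is non-zero precisely on the diagonal, so it has slice rank $|X|$ by Lemma~\ref{diag}.

Let $M\leq\exp(2n\sqrt\theta)$ be the number of monomials of degree at most $\theta n$ in $n$ variables. For $w\in\{x,y,z\}$, expand $Q_w(y-x)$ in monomials in $x$ and $y$, with coefficients that depend on $w$. This writes each of the last three factors of $T$ as a sum of at most $M^2$ functions of the form $h_1(x)h_2(y)h_3(z)$. Multiplication by such a function does not increase slice rank. By Lemma~\ref{capset},
\[
|X|\leq M^6\cdot3q^ne^{-n/18}\leq3e^{-n/36}q^n,
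\]
which is a contradiction.
\end{proof}

It remains to prove the proposition.

\begin{proof}[Proof of Proposition~\ref{step}]
We regard functions on $X$ as functions on $\F^n$ that vanish outside $X$. In particular, we set $P_x=0$ for $x\notin X$.

\medskip
\noindent\textbf{Step 1. Separating the variables.} Let $\mathcal M$ be the set of reduced monomials of degree at most $D$ in $m$ variables. By Lemma~\ref{monomials}\textbf{(ii)}, $|\mathcal M|\leq\exp(2\sqrt{mD})$. There are functions $\gamma_w\colon X\to\F$, for $w\in\mathcal M$, such that
\begin{equation}\label{expand}
P_x(b)=\sum_{w\in\mathcal M}\gamma_w(x)\,w(b)
\end{equation}
for all $x\in\F^n$ and $b\in\F^m$.

\medskip
\noindent\textbf{Step 2. Lowering the degrees.} Consider the vector space
\[
U=\Big\{f\colon X\to\F\ \colon\ \deg(f\gamma_w)\leq\tfrac12(q-1)n+t\ \text{ for every }w\in\mathcal M\Big\}.
\]
For each $w$, the map $f\mapsto f\gamma_w$ is linear. Hence $U$ is cut out of $\F^X$ by one linear equation for each pair consisting of an element of $\mathcal M$ and a reduced monomial in $n$ variables of degree greater than $(q-1)n/2+t$. By Lemma~\ref{monomials}\textbf{(i)} and~\eqref{cond}, the number of these equations is at most
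\[
|\mathcal M|\,q^n\exp\Big(-\frac{2t^2}{(q-1)^2n}\Big)<\frac{\delta q^n}2=\frac{|X|}2.
\]
Therefore $\dim U>|X|/2$.

\medskip
\noindent\textbf{Step 3. Choosing two weights.} Define a bilinear form on $\F^X$ by
\[
\beta(f,g)=\sum_{x\in X}f(x)g(x)P_x(0)^2.
\]
Its matrix is diagonal with non-zero diagonal entries, so it is non-degenerate. The orthogonal complement of $U$ has dimension $|X|-\dim U<\dim U$, and so cannot contain $U$. Fix $f,g\in U$ with $\beta(f,g)\neq0$.

\medskip
\noindent\textbf{Step 4. Completing the proof.} Define
\begin{equation}\label{defP}
P(s,b)=\sum_{x\in\F^n}f(x)P_x(b)\,g(x+s)P_{x+s}(b).
\end{equation}
Then $P(0,0)=\beta(f,g)\neq0$, which is \textbf{(i)}. If $P(s,b)\neq0$, then some summand in~\eqref{defP} is non-zero, and the corresponding $x$ satisfies \textbf{(ii)}.

To bound the degree, substitute~\eqref{expand} into~\eqref{defP} to get
\[
P(s,b)=\sum_{w,w'\in\mathcal M}w(b)\,w'(b)\sum_{x\in\F^n}(f\gamma_w)(x)\,(g\gamma_{w'})(x+s).
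\]
As $f,g\in U$, Lemma~\ref{conv}\textbf{(ii)} shows that every inner sum has degree at most $2t$ in $s$. Each product $w(b)w'(b)$ has degree at most $2D$. Thus $\deg P\leq2D+2t$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACFN} A. Ada, A. Chattopadhyay, O. Fawzi and P. Nguyen, \emph{The NOF multiparty communication complexity of composed functions}, Comput. Complexity \textbf{24} (2015), 645--694.

\bibitem{Beker} A. Beker, \emph{Improved bounds for skew corner-free sets}, arXiv:2402.19169.

\bibitem{BL} V. Bergelson and A. Leibman, \emph{Polynomial extensions of van der Waerden's and Szemer\'edi's theorems}, J. Amer. Math. Soc. \textbf{9} (1996), 725--753.

\bibitem{CLP} E. Croot, V. F. Lev and P. P. Pach, \emph{Progression-free sets in $\mathbb Z_4^n$ are exponentially small}, Ann. of Math. \textbf{185} (2017), 331--337.

\bibitem{EG} J. S. Ellenberg and D. Gijswijt, \emph{On large subsets of $\F_q^n$ with no three-term arithmetic progression}, Ann. of Math. \textbf{185} (2017), 339--343.

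\bibitem{Green} B. Green, \emph{S\'ark\"ozy's theorem in function fields}, Q. J. Math. \textbf{68} (2017), 237--242.

\bibitem{Grolmusz} V. Grolmusz, \emph{The BNS lower bound for multi-party protocols is nearly optimal}, Inform. and Comput. \textbf{112} (1994), 51--54.

\bibitem{JLLOS} M. Jaber, Y. P. Liu, S. Lovett, A. Ostuni and M. Sawhney, \emph{Quasipolynomial bounds for the corners theorem}, arXiv:2504.07006.

\bibitem{JLO} M. Jaber, S. Lovett and A. Ostuni, \emph{Strong bounds for skew-corner-free sets}, arXiv:2404.07380.

\bibitem{KL} S. R. Karingula and S. Lovett, \emph{Limitations of the slice rank method in additive combinatorics}, arXiv:2609.27044.

\bibitem{KM} Z. Kelley and R. Meka, \emph{Strong bounds for 3-progressions}, arXiv:2302.05537.

\bibitem{LS} A. Li and L. Sauermann, \emph{S\'ark\"ozy's theorem in various finite field settings}, SIAM J. Discrete Math. \textbf{38} (2024).

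\bibitem{Mil} L. Mili\'cevi\'c, \emph{Good bounds for sets lacking skew corners}, arXiv:2404.07180.

\bibitem{Petrov} F. Petrov, \emph{Combinatorial results implied by many zero divisors in a group ring}, arXiv:1606.03256.

\bibitem{PZ} C. Pohoata and D. Zakharov, \emph{On skew corner-free sets}, arXiv:2401.17507.

\bibitem{Pratt} K. Pratt, \emph{On generalized corners and matrix multiplication}, arXiv:2309.03878.

\bibitem{Tao} T. Tao, \emph{A symmetric formulation of the Croot--Lev--Pach--Ellenberg--Gijswijt capset bound}, blog post, 2016.

\end{thebibliography}

\end{document}
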